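\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\po}{P_\omega}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\title[A short proof of the local limit theorem for Sinai's walk]
{A short proof of the annealed local limit theorem for Sinai's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37, 60F05, 60J10}
\keywords{Sinai's walk, random environment, local limit theorem,
return probability, reversibility, monotonicity}

\begin{abstract}
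Let $(S_n)_{n\in\N}$ be Sinai's walk and $\PP$ its annealed law.
We give a short proof of Devulder's local limit theorem, which determines
$\PP(S_n=z)$ up to $o((\log n)^{-2})$, uniformly in $z$.
We show that, up to such an error and apart from parity, this probability is a
monotone function of $z$ on each half-line. The local theorem then follows from
the classical convergence in law. The tools are a first passage decomposition,
reversibility, translation invariance, and an elementary bound on the number of
valleys of the potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{The model}

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ random variables in $(0,1)$, with
joint law $\p$ and expectation $\E$. Given this \emph{environment}, let
$(S_k)_{k\in\N}$, where $\N=\{0,1,\dots\}$, be the Markov chain that jumps from
$x$ to $x+1$ with probability $\omega_x$ and to $x-1$ with probability
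$1-\omega_x$. Its \emph{quenched law} when $S_0=x$ is written $\po^x$. We put
$\po:=\po^0$, and the \emph{annealed law} is $\PP(\cdot):=\E[\po(\cdot)]$.

Set $\rho_x:=(1-\omega_x)/\omega_x$. Our standing hypotheses are that, for some
$\e_0>0$,
\begin{equation}\label{hyp}
  \p(\e_0\le\omega_0\le1-\e_0)=1,\qquad
  \E[\log\rho_0]=0,\qquad
  \sigma^2:=\E[(\log\rho_0)^2]>0 .
\end{equation}
The process is then known as \emph{Sinai's walk}. It is recurrent for almost
every $\omega$ (Solomon \cite{Solomon}), and we only consider such environments.
Its convergence in law is due to Sinai \cite{Sinai}, and the limit was
identified by Kesten \cite{Kesten} and Golosov \cite{Golosov}; see also
\cite[Section 2.5]{Zeitouni}.

\begin{thmA}[Sinai, Kesten, Golosov]
Under \eqref{hyp}, the law of $\sigma^2S_n/(\log n)^2$ under $\PP$ converges
weakly, as $n\to+\infty$, to the probability measure on $\R$ with density
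\[
  \varphi_\infty(x):=\frac2\pi\sum_{k=0}^\infty\frac{(-1)^k}{2k+1}
  \exp\Big(-\frac{(2k+1)^2\pi^2}{8}|x|\Big).
\]
\end{thmA}

This series alternates and its terms decrease in absolute value, so it
converges uniformly. Hence $\varphi_\infty$ is even and continuous, tends to
$0$ at infinity, and satisfies $\varphi_\infty(0)=1/2$.

\subsection{Main results}

Theorem A only gives the mass of intervals whose length is of order
$(\log n)^2$. The mass of a single site was found by Devulder
\cite[Theorem 1.1]{Devulder}, and our purpose is to give a short proof of his
result.

\begin{thm}\label{thm:main}
Under \eqref{hyp}, as $n\to+\infty$,
\[
  \sup_{z\in2\Z+n}\bigg|\PP(S_n=z)-\frac{2\sigma^2}{(\log n)^2}\,
  \varphi_\infty\bigg(\frac{\sigma^2z}{(\log n)^2}\bigg)\bigg|
  =o\bigg(\frac1{(\log n)^2}\bigg).
\]
\end{thm}

We deduce it from two estimates. To state them, let
$p_k(x,y):=\po^x(S_k=y)$ and $\tau(y):=\inf\{k\ge0:S_k=y\}$, and define
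\[
  r_n:=\PP(S_{2n}=0),\qquad
  a_n(z):=\E\big[\po(\tau(z)\le n)\,p_{2n}(z,z)\big].
\]
Throughout the paper, for $n\ge2$,
\[
  \ell=\ell(n):=\lceil\log n\rceil,\qquad m=m(n):=\lfloor n/\ell^9\rfloor .
\]
The first estimate concerns the origin only.

\begin{prop}\label{prop:return}
For all integers $n,L\ge1$ and every real $h>0$,
\begin{equation}\label{return}
  r_n\le\frac{\sigma^2}{h^2}+\frac2L+\frac{Le^h}{\e_0n}.
\end{equation}
In particular, $\limsup_{n\to+\infty}(\log n)^2r_n\le\sigma^2$.
\end{prop}

The second one compares the law of $S_n$ with a monotone function. Its point is
that the error at every site $z$ is controlled by return probabilities at the
origin.

\begin{prop}\label{prop:monotone}
The function $a_n$ is nondecreasing on $-\N$ and nonincreasing on $\N$, with
$a_n(0)=r_n$. Moreover, there is a constant $C$ such that for all large $n$ and
all $z\in2\Z+n$,
\begin{equation}\label{sandwich}
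  0\le\PP(S_n=z)-a_n(z)\le r_m-r_n+C\ell^{-3}.
\end{equation}
\end{prop}

The proof in \cite{Devulder}, the only earlier one that we know, approximates
the quenched law by the invariant measure of the central valley. It needs a path
decomposition of the potential, renewal theory, a coupling, local estimates for
conditioned random walks, and a long analysis of atypical valleys. None of this
is needed here, and we use no result of \cite{Devulder}. Apart from textbook
facts, our only input is Theorem A, which enters in the last section.

Several of our ideas have precedents. Passing from a weak limit to a local one
by monotonicity is the classical monotone density argument
\cite[Section 1.7]{BGT}. It is applied in \cite[Section 3]{Devulder} to the
bottom of the central valley, whose law is exactly monotone on each half-line;
Proposition \ref{prop:monotone} lets us apply it to the walk itself.
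Proposition \ref{prop:return} reflects the correspondence between valleys and
small eigenvalues, established for Sinai's walk by Bovier and Faggionato
\cite{BF}. Its closest relative is the theorem of Kotowski and Vir\'ag
\cite{KV} on Dyson's singularity, where eigenvalues of a random Jacobi matrix
are counted by the alternating rises and falls of a random walk. We use the same
rises and falls, which also appear in \cite{NP} and \cite{Devulder}, but no
eigenvalues. Our bound on their number is in the spirit of the $L^2$ martingale
inequalities of \cite{DGM}. Finally, bounding return probabilities through
resistances is a standard technique. Chen and Wang \cite{CW} use it for Brox's
diffusion, and obtain the annealed order $(\log t)^{-2}$ on the diagonal up to
powers of $\log\log t$.

\subsection{Organization of the proof}

Section \ref{sec:potential} contains standard consequences of reversibility,
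with their proofs.

In Section \ref{sec:return} we prove Proposition \ref{prop:return}. The return
probabilities of the sites of a valley add up to at most $2$, plus a small
error, and there are at most $\sigma^2/(2h^2)$ valleys of height $h$ per unit
length on average.

In Section \ref{sec:monotone} we prove Proposition \ref{prop:monotone} by
stopping the walk when it first reaches $z$.

Section \ref{sec:proof} concludes. We show that $r_n\sim\sigma^2/(\log n)^2$,
so that the right-hand side of \eqref{sandwich} is $o((\log n)^{-2})$, and then
apply the monotone density argument.

\section{Potential and reversibility}\label{sec:potential}

The environment is fixed in this section. Its \emph{potential} is defined by
$V(0):=0$ and $V(x)-V(x-1):=\log\rho_x$ for $x\in\Z$. Equivalently,
\begin{equation}\label{balance}
  \omega_xe^{V(x)}=(1-\omega_x)e^{V(x-1)},\qquad x\in\Z.
\end{equation}
This identity gives the usual ruin formula: for $a\le x\le c$ with $a<c$,
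\begin{equation}\label{ruin}
  \po^x\big(\tau(c)<\tau(a)\big)
  =\sum_{j=a}^{x-1}e^{V(j)}\Big/\sum_{j=a}^{c-1}e^{V(j)} .
\end{equation}
It also shows that the measure $\mu(x):=e^{-V(x)}/\omega_x$ is reversible.
Hence
\begin{equation}\label{rev}
  p_k(x,y)=\frac{\mu(y)}{\mu(x)}\,p_k(y,x)\le\e_0^{-1}e^{V(x)-V(y)},
  \qquad k\in\N,\ x,y\in\Z.
\end{equation}

\begin{lem}\label{lem:decr}
Let $y\in I\subset\Z$. The probability
$\po^y(S_{2k}=y,\ S_0,\dots,S_{2k}\in I)$ is nonincreasing in $k\in\N$.
In particular, so is $p_{2k}(y,y)$.
\end{lem}

\noindent{\bf Proof:}
The transition operator $P$ is self-adjoint on $L^2(\mu)$ by reversibility, and
it is a contraction by Jensen's inequality. The same is then true of
$Q:=\un_IP\un_I$. The probability in question equals
$\langle\un_y,Q^{2k}\un_y\rangle_\mu/\mu(y)=\|Q^k\un_y\|_\mu^2/\mu(y)$.
\hfill$\Box$

\begin{lem}\label{lem:green}
For all $y,b\in\Z$ and $n\ge1$,
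\[
  n\,p_{2n}(y,y)\le\sum_{k=0}^{2n-1}p_k(b,y)
  +\e_0^{-1}\sum_{j=\min(y,b)}^{\max(y,b)-1}e^{V(j)-V(y)} .
\]
\end{lem}

\noindent{\bf Proof:}
Start the walk at $y$. By Lemma \ref{lem:decr}, the left-hand side is at most
the expected number of visits to $y$ at times $0,\dots,2n-1$. By the strong
Markov property, the visits at or after time $\tau(b)$ contribute at most the
first sum. If $y=b$ there are no others. If $y\ne b$, the number of visits to
$y$ before $\tau(b)$ is geometric with mean $1/q$, where $q$ is the probability
of reaching $b$ before returning to $y$. By \eqref{ruin},
\[
  q=\frac{\omega_ye^{V(y)}}{\sum_{j=y}^{b-1}e^{V(j)}}\quad\text{if }y<b,
  \qquad
  q=\frac{(1-\omega_y)e^{V(y-1)}}{\sum_{j=b}^{y-1}e^{V(j)}}\quad\text{if }y>b .
\]
The two numerators are equal by \eqref{balance}, and are at least
$\e_0e^{V(y)}$.
\hfill$\Box$

\section{Proof of Proposition \ref{prop:return}}\label{sec:return}

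\subsection{Counting valleys}

Fix $h>0$. We follow $V$ from left to right, and wait in turn for a rise and for
a fall of size $h$. Let $t_0:=0$ and, for $i\in\N$,
\[
  D_i(x):=\max_{t_i\le j\le x}(-1)^i\big(V(x)-V(j)\big)\quad(x\ge t_i),
  \qquad
  t_{i+1}:=\inf\{x>t_i:D_i(x)\ge h\}.
\]
These times are almost surely finite, since $V$ is a centered nondegenerate
random walk. For $x\in\N$, let $N(x)$ be the index $i$ such that
$t_i\le x<t_{i+1}$.

\begin{lem}\label{lem:count}
For every $x\in\N$, we have $\E[N(x)]\le\sigma^2x/h^2$.
\end{lem}

\noindent{\bf Proof:}
Let $X(x):=h^2N(x)+D_{N(x)}(x)^2$, so that $X(0)=0$. Fix $x$ and write $i=N(x)$.
If $x+1<t_{i+1}$, then $X(x+1)=h^2i+D_i(x+1)^2$. If $x+1=t_{i+1}$, then
$X(x+1)=h^2i+h^2$ and $h\le D_i(x+1)$. Moreover, $D_i(x+1)$ is the positive part
of $D_i(x)+(-1)^i\log\rho_{x+1}$. So in both cases
\[
  X(x+1)\le h^2i+\big(D_i(x)+(-1)^i\log\rho_{x+1}\big)^2 .
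\]
Now $i$ and $D_i(x)$ depend only on $\omega_1,\dots,\omega_x$, and
$\log\rho_{x+1}$ is centered and independent of them. Expanding the square gives
$\E[X(x+1)]\le\E[X(x)]+\sigma^2$. Therefore
$h^2\E[N(x)]\le\E[X(x)]\le\sigma^2x$.
\hfill$\Box$

\subsection{Summing the return probabilities}

The set $\{1,\dots,L\}$ is partitioned by the \emph{valleys}
\[
  I_i:=[t_{2i},t_{2i+2})\cap\{1,\dots,L\},\qquad 0\le i\le N(L)/2 .
\]
Let $b_i:=\min(t_{2i+1},L)$ and $y\in I_i$.
\begin{itemize}
\item If $y\le j<b_i$, then $t_{2i}\le y\le j<t_{2i+1}$, so
      $V(j)-V(y)\le D_{2i}(j)<h$.
\item If $b_i\le j<y$, then $t_{2i+1}=b_i\le j<y<t_{2i+2}$, so
      $V(j)-V(y)\le D_{2i+1}(y)<h$.
\end{itemize}
Since $|y-b_i|\le L$, Lemma \ref{lem:green} yields
\[
  n\,p_{2n}(y,y)\le\sum_{k=0}^{2n-1}p_k(b_i,y)+\e_0^{-1}Le^h,\qquad y\in I_i .
\]
We sum over $y\in I_i$, using $\sum_yp_k(b_i,y)\le1$, and then over the at most
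$N(L)/2+1$ values of $i$. After division by $n$, this gives
\[
  \sum_{y=1}^Lp_{2n}(y,y)\le N(L)+2+\frac{L^2e^h}{\e_0n}.
\]
By translation invariance, the left-hand side has expectation $Lr_n$. So
\eqref{return} follows from Lemma \ref{lem:count}. For large $n$ we may take
$L=\ell^3$ and $h=\log n-6\log\ell$. Then $r_n\le\sigma^2/h^2+O(\ell^{-3})$ with
$h\sim\log n$, which proves the last assertion.
\hfill$\Box$

\section{Proof of Proposition \ref{prop:monotone}}\label{sec:monotone}

\subsection{Late arrivals are negligible}

We first show that the walk is unlikely to reach $z$ for the first time just
before time $n$. In both lemmas below it is enough to treat $z\ge0$, because the
reflected environment $(1-\omega_{-x})_{x\in\Z}$ also satisfies \eqref{hyp}.

\begin{lem}\label{lem:hit}
For all $z\in\Z$ and $k\ge1$, we have $\po(\tau(z)=k)\le2z^2/k$.
\end{lem}

\noindent{\bf Proof:}
The case $z=0$ is trivial. For $z\ge1$, write $\tau(z)=T_1+\dots+T_z$, where the
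times $T_i:=\tau(i)-\tau(i-1)$ are odd and independent under $\po$. By Lemma
\ref{lem:decr},
\[
  \po(T_i=2j+1)=\omega_{i-1}\,
  \po^{i-1}\big(S_{2j}=i-1,\ S_0,\dots,S_{2j}\le i-1\big)
\]
is nonincreasing in $j\in\N$. These probabilities add up to $1$, so the one with
index $j$ is at most $1/(j+1)$. Thus $\po(T_i=t)\le2/t$ for every $t\ge1$.

If $\tau(z)=k$, then $T_i\ge k/z$ for some $i$. Given $(T_{i'})_{i'\ne i}$, the
event $\{\tau(z)=k,\ T_i\ge k/z\}$ is either empty or requires $T_i$ to take one
particular value $t\ge k/z$. Its probability is therefore at most $2z/k$, and we
sum over the $z$ values of $i$.
\hfill$\Box$

\begin{lem}\label{lem:late}
As $n\to+\infty$, we have
$\sup_{z\in\Z}\PP\big(n-2m<\tau(z)\le n\big)=O(\ell^{-3})$.
\end{lem}

\noindent{\bf Proof:}
{\bf First case:} $0\le z\le\ell^3$. For large $n$ we have $n-2m\ge n/2$, so
Lemma \ref{lem:hit} bounds the probability by $2m\cdot4\ell^6/n\le8\ell^{-3}$.

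{\bf Second case:} $z>\ell^3$. Let $x_j:=j\ell^2$. The increments
$V(x_{j+1})-V(x_j)$, $0\le j<\ell$, are i.i.d. By the central limit theorem, the
probability that a given one is at least $2\ell$ has a positive limit. So there
is $c>0$ such that, for large $n$, one of them is at least $2\ell$ with
$\p$-probability at least $1-e^{-c\ell}$. Fix such an environment and such an
index $j$. To reach $z$ by time $n$, the walk must hit $x_j$ and then hit
$x_{j+1}$ within $n$ steps. By the strong Markov property and \eqref{rev},
\[
  \po(\tau(z)\le n)\le\sum_{k=1}^np_k(x_j,x_{j+1})
  \le n\,\e_0^{-1}e^{-2\ell}\le\e_0^{-1}e^{-\ell}.
\]
Hence $\PP(\tau(z)\le n)\le e^{-c\ell}+\e_0^{-1}e^{-\ell}$ for all $z>\ell^3$.
\hfill$\Box$

\subsection{Comparison with a monotone function}

Translating the environment by $z$ gives
\[
  a_n(z)=\E\big[\po^{-z}(\tau(0)\le n)\,p_{2n}(0,0)\big].
\]
In particular $a_n(0)=r_n$. A walk heading for $0$ must pass through every
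intermediate site, so by the strong Markov property $\po^{-z}(\tau(0)\le n)$ is
nonincreasing in $|z|$ on each half-line. The other factor does not depend on
$z$, and the monotonicity of $a_n$ follows.

Now let $z\in2\Z+n$. By the strong Markov property at time $\tau(z)$,
\[
  p_n(0,z)-\po(\tau(z)\le n)\,p_{2n}(z,z)
  =\sum_{k=0}^n\po(\tau(z)=k)\big[p_{n-k}(z,z)-p_{2n}(z,z)\big].
\]
Only the terms with $n-k$ even contribute. For these, Lemma \ref{lem:decr} shows
that the bracket lies in $[0,1]$, and that it is at most
$p_{2m}(z,z)-p_{2n}(z,z)$ when $k\le n-2m$. This last difference is nonnegative
since $m\le n$. So the sum lies between $0$ and
\[
  p_{2m}(z,z)-p_{2n}(z,z)+\po\big(n-2m<\tau(z)\le n\big).
\]
We take expectations. Since $\E[p_{2k}(z,z)]=r_k$ for all $k$ and $z$, Lemma
\ref{lem:late} gives \eqref{sandwich}.
\hfill$\Box$

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

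Let $s_n:=(\log n)^2/\sigma^2$. For real numbers $\alpha<\beta$, the set
$J_n:=(\alpha s_n,\beta s_n]\cap(2\Z+n)$ has $|J_n|\sim(\beta-\alpha)s_n/2$
elements. Since $S_n\in2\Z+n$, Theorem A gives
\begin{equation}\label{average}
  \lim_{n\to+\infty}\frac1{|J_n|}\sum_{z\in J_n}\frac{s_n}2\,\PP(S_n=z)
  =\frac1{\beta-\alpha}\int_\alpha^\beta\varphi_\infty(u)\,\mathrm{d}u
  =:\Phi(\alpha,\beta).
\end{equation}

\noindent{\bf First step: the return probability.}
Since $a_n\le r_n$, \eqref{sandwich} implies $\PP(S_n=z)\le r_m+C\ell^{-3}$ for
large $n$ and all $z\in2\Z+n$. We insert this in \eqref{average} with
$\alpha=0$, and then let $\beta\downarrow0$. We obtain
\[
  \liminf_{n\to+\infty}s_nr_{m(n)}\ge2\varphi_\infty(0)=1 .
\]
The sequence $m(n)$ tends to infinity and satisfies $m(n+1)\le m(n)+1$, so it
takes every large integer value. Also $s_{m(n)}\sim s_n$. Hence
$\liminf_ns_nr_n\ge1$, and Proposition \ref{prop:return} gives $s_nr_n\to1$.

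It follows that $s_n(r_m-r_n)\to0$. Setting $g_n:=s_na_n/2$, we conclude from
Proposition \ref{prop:monotone} that
\begin{equation}\label{close}
  \sup_{z\in2\Z+n}\Big|\frac{s_n}2\,\PP(S_n=z)-g_n(z)\Big|\to0,
  \qquad
  \max_{\Z}g_n=\frac{s_nr_n}2\to\varphi_\infty(0).
\end{equation}
In particular, by \eqref{average}, the average of $g_n$ over $J_n$ also tends to
$\Phi(\alpha,\beta)$.

\noindent{\bf Second step: from averages to single sites.}
By \eqref{close}, it remains to prove that
$\sup_{z\in\Z}|g_n(z)-\varphi_\infty(z/s_n)|\to0$. Put
$\varphi_\infty(\pm\infty):=0$, so that $\varphi_\infty$ is continuous on the
compact set $[-\infty,+\infty]$. It is then enough to show that
$g_n(z_n)\to\varphi_\infty(x)$ along any subsequence on which the integers $z_n$
have a constant sign and $z_n/s_n\to x\in[-\infty,+\infty]$. We treat
$z_n\ge0$, the other case being symmetric. Recall that $g_n$ is nonincreasing on
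$\N$.

If $x<\alpha<\beta<+\infty$, then $g_n(z_n)\ge g_n(z)$ for large $n$ and all
$z\in J_n$. Averaging gives $\liminf g_n(z_n)\ge\Phi(\alpha,\beta)$, and letting
$\alpha,\beta\to x$ gives
\[
  \liminf g_n(z_n)\ge\varphi_\infty(x).
\]
For $x=+\infty$ this inequality is trivial.

Likewise, if $0<\alpha<\beta<x$, then $\limsup g_n(z_n)\le\Phi(\alpha,\beta)$,
and letting $\alpha,\beta\to x$ gives
\[
  \limsup g_n(z_n)\le\varphi_\infty(x).
\]
For $x=0$ this inequality follows from the second part of \eqref{close}. The
proof of Theorem \ref{thm:main} is complete.
\hfill$\Box$

\end{document}
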